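\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\M}{\mc{M}}
\newcommand{\hM}{\widehat{\mc{M}}}
\newcommand{\bM}{\overline{\mc{M}}}
\newcommand{\IM}{\overline{\mc{M}}^{\mathrm{IRS}}}
\newcommand{\T}{\mc{T}}
\newcommand{\hT}{\widehat{\mc{T}}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\IRS}{\operatorname{IRS}}
\newcommand{\MCG}{\operatorname{MCG}}
\newcommand{\PMCG}{\operatorname{PMCG}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\fgt}{\operatorname{forget}}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
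\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\title{The stable cohomology of the IRS compactification of moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gelander compactified the moduli space of hyperbolic surfaces of genus $g$ with $p$ cusps inside the space of invariant random subgroups of $\PSL(2,\RR)$. Krifka showed that the result is a finite-to-one image of the Deligne--Mumford compactification. We prove that it is a projective variety and that, unlike the Deligne--Mumford compactification, it satisfies a Madsen--Weiss theorem. In degrees at most $\min\{2g,2g-3+p\}$ its rational cohomology is the polynomial ring on the kappa classes and the odd Chern characters of the Hodge bundle.
\end{abstract}

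\maketitle
\tableofcontents

\section{Introduction}

An \emph{invariant random subgroup} of $G=\PSL(2,\RR)$ is a conjugation invariant probability measure on the space of closed subgroups of $G$. These measures form a compact convex set $\IRS(G)$. A lattice $\Gamma\le G$ defines a point $\mu_\Gamma\in\IRS(G)$, the law of a random conjugate of $\Gamma$.

Let $\Sigma$ be a connected oriented surface of genus $g$ with $p$ punctures and $\chi(\Sigma)<0$. The assignment $\Gamma\backslash\HH^2\mapsto\mu_\Gamma$ embeds the moduli space $\M(\Sigma)$ in $\IRS(G)$. The closure of the image is the \emph{IRS compactification} $\IM(\Sigma)$. Gelander introduced it and posed the problem of analysing it \cite[Problem 3.2]{Gel}. Krifka \cite{Kr} constructed a continuous finite-to-one surjection
\[ \Phi\colon \hM(\Sigma)\longrightarrow \IM(\Sigma) \]
from the augmented moduli space, that is, from the Deligne--Mumford compactification with unordered marked points. The map $\Phi$ remembers the components of a nodal surface and forgets how they are attached to one another.

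This describes the points of $\IM(\Sigma)$. It leaves open what kind of space it is and what its topology looks like. Our first result answers the first question.

\begin{thm*}[\ref{thm:proj}]
The IRS compactification $\IM(\Sigma)$ has the structure of a complex projective variety for which $\Phi$ is a finite birational morphism. The class $\kappa_1$ descends to an ample class on it.
\end{thm*}

The main result concerns the second question. Throughout, homology and cohomology have rational coefficients. By the theorems of Harer \cite{Ha1} and Madsen--Weiss \cite{MW}, the cohomology of $\M_g$ stabilizes as $g\to\infty$ to the polynomial ring on the classes $\kappa_j$. Stability is lost in the Deligne--Mumford compactification, whose second Betti number is already $\lfloor g/2\rfloor+2$ for $g\ge 3$; see \cite{AC2,Pi}. It turns out that forgetting the attaching data restores stability. Let $\ch_j$ denote the $j$-th Chern character of the Hodge bundle.

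\begin{thm*}[\ref{thm:main}]
In degrees $n\le\min\{2g,\,2g-3+p\}$ the pullback $\Phi^*$ is injective, and it identifies $H^*(\IM(\Sigma))$ with the polynomial ring
\[ \QQ[\kappa_1,\kappa_2,\kappa_3,\dots]\otimes\QQ[\ch_1,\ch_3,\ch_5,\dots],\qquad \deg\kappa_j=\deg\ch_j=2j. \]
\end{thm*}

Thus, in this range, a class on the Deligne--Mumford compactification comes from $\IRS(G)$-geometry, in the sense that it is pulled back from $\IM(\Sigma)$, exactly when it is a polynomial in Mumford's $\kappa$ and $\lambda$ classes. The range is about three times the stable range of $\M_g$. It is close to optimal, since the Hodge bundle has rank $g$ and so there is a relation in degree $2g+2$. As an application we find that for closed surfaces of genus $g\ge3$ the IRS compactification has Picard number two, and we determine its nef cone (Corollary \ref{cor:nef}). We make no claim about integral cohomology.

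Here is the idea of the proof. Disjoint union of surfaces is a convex combination in $\IRS(G)$, so the IRS compactifications fit into a commutative monoid. A pair of pants has no moduli, while the moduli space of any other surface has no compactly supported cohomology in low degrees. Hence the low-dimensional topology is carried by surfaces consisting mostly of pants, and this gives stability. The stable answer cannot be read off from these strata, since they involve the unstable cohomology of moduli spaces of every genus. Instead we add one component of very large genus. Turning a boundary circle of that component into a cusp induces an isomorphism in homology. This forces the contributions of all the other components to cancel. What remains is a Koszul complex, which we compute using the Madsen--Weiss theorem.

The closest earlier result is the theorem of Charney and Lee \cite{CL1} on the stable cohomology of the Satake compactification of $\mc A_g$; see also \cite{ChL}. Deriving stability from the vanishing of compactly supported cohomology of strata is the method of Grushevsky, Hulek and Tommasi \cite{GHT}. Our chain model is a variant of the category that Charney--Lee \cite{CL2} and Ebert--Giansiracusa \cite{EG} use for the Deligne--Mumford compactification. The list of generators is suggested by Teleman's classification \cite{Te}, which in rank one produces the exponentials of $\kappa_j$ and $\ch_{2j-1}$, and the idea of reducing to large genus comes from there too. Steinebrunner \cite{St} relates unstable and stable cohomology of moduli spaces in a similar spirit, by a genus filtration. For the algebraic structure we use pinching, as in \cite{Fe,Ko}.

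\subsection*{Outline of the paper}
Section \ref{sect:spaces} introduces the spaces of possibly disconnected surfaces and collects the results we quote. In section \ref{sect:alg} we prove projectivity and show that the classes $\kappa_j$ and $\ch_j$ descend. In section \ref{sect:stable} we prove stability and deduce Theorem \ref{thm:main} from an upper bound on Betti numbers, Lemma \ref{lem:upper}. That lemma is the heart of the paper and is proved in section \ref{sect:proof}.

\section{Spaces of Surfaces}\label{sect:spaces}

\subsection{Types and Strata}

A \emph{type} is an oriented surface $N$ of finite type without boundary, possibly disconnected, all of whose components have negative Euler characteristic. Its mapping class group $\MCG(N)$ may permute components and punctures. A \emph{multicurve} $\sigma$ is a possibly empty set of disjoint simple closed curves such that $N\setminus\sigma$ is again a type.

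We write $\T(N)\subseteq\hT(N)$ for the product of the Teichm\"uller spaces, respectively augmented Teichm\"uller spaces, of the components. Their quotients by $\MCG(N)$ are $\M(N)\subseteq\hM(N)$, and $\partial\hM(N)=\hM(N)\setminus\M(N)$. We write $\bM(N)$ for the product of the Deligne--Mumford spaces $\bM_{h,m}$ of the components, with ordered marked points. Then $\hM(N)$ is the quotient of $\bM(N)$ by a finite group. Each multicurve gives a finite gluing morphism $\xi_\sigma\colon\bM(N\setminus\sigma)\to\bM(N)$.

\begin{defn}
For a finite area hyperbolic surface $X$ with components $X_i=\Gamma_i\backslash\HH^2$ put
\[ \mu_X=\sum_i\frac{\chi(X_i)}{\chi(X)}\,\mu_{\Gamma_i}. \]
Let $\mc S_k\subset\IRS(G)$ be the set of all $\mu_X$ with $\chi(X)=-k$. Let $\mc P_k\subseteq\mc S_k$ be the subset where every component of $X$ has a cusp.
\end{defn}

Non-conjugate lattices give mutually singular measures. So $k$ and $\mu_X$ determine $X$ up to orientation preserving isometry, and $\mc S_k$ is the disjoint union of finitely many \emph{strata} $\M(N)$.

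Krifka's theorem \cite{Kr} states that for connected $N$ the map $\Phi_N\colon\hM(N)\to\mc S_k$, which sends a nodal surface to $\mu_X$ with $X$ the complement of the nodes, is continuous with image $\IM(N)$. Taking convex combinations gives a continuous map $\Phi_N$ for every type $N$. In particular $\mc S_k$ is compact. Both $\mc P_k$ and $\IM(\Sigma)$, where $k=|\chi(\Sigma)|$, are closed unions of strata. The space $\mc P_k$ is path-connected, because every surface degenerates to $k$ pairs of pants.

The \emph{total genus} of a type is the sum of the genera of its components.

\begin{lemma}\label{lem:genus}
Let $k=2g-2+p$. Then $\IM(\Sigma)\cap\mc P_k$ is the union of the strata of $\mc P_k$ of total genus at most $g$. The complement $\IM(\Sigma)\setminus\mc P_k$ is empty if $p>0$ and equals $\M(\Sigma)$ if $p=0$.
\end{lemma}

\begin{proof}
Cutting along curves does not increase the total genus, and it leaves a puncture on every piece. Conversely, let $N$ occur in $\mc P_k$ and have total genus $h\le g$, $c$ components and $m$ punctures. Comparing Euler characteristics gives $m=p+2(g-h)+2(c-1)$. Since $m\geq 2(c-1)$ and every component has a puncture, we can glue the components along a tree, using $c-1$ pairs of punctures. Gluing $g-h$ further pairs yields $\Sigma$.
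\end{proof}

\subsection{Tautological Classes}

On $\bM_{h,m}$ let $\kappa_j$ be the pushforward of the $(j+1)$-st power of the first Chern class of the logarithmic relative dualizing sheaf, as in \cite{AC1}. Let $\ch_j$ be the Chern character of the Hodge bundle and $\lambda_1=\ch_1$. On $\bM(N)$ we take the sum of these classes over the factors. They descend to $\hM(N)$, and for $j\ge1$ they are \emph{additive}:
\begin{equation}\label{eq:add}
\xi_\sigma^*\kappa_j=\kappa_j,\qquad \xi_\sigma^*\ch_j=\ch_j .
\end{equation}
The class $\kappa_1$ is ample \cite{Co}. Mumford's formula \cite{Mu} says that the $\ch_{2j}$ vanish for $j\geq 1$, and that on $\M_{h,m}$
\begin{equation}\label{eq:mumford}
\ch_{2j-1}=\frac{B_{2j}}{(2j)!}\Big(\kappa_{2j-1}-\sum_{a=1}^m\psi_a^{2j-1}\Big),
\end{equation}
where $B_{2j}\neq0$ is a Bernoulli number and $\psi_a$ is the cotangent class at the $a$-th point.

Let $R$ be the free commutative algebra on symbols $\kappa_j$ and $\ch_{2j-1}$, $j\geq1$, and put $b_n=\dim R^n$. Thus
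\begin{equation}\label{eq:bn}
\sum_n b_nx^n=\prod_{j\ge1}\frac1{1-x^{2j}}\prod_{j\text{ odd}}\frac1{1-x^{2j}}.
\end{equation}

We need the stable cohomology of pure mapping class groups, which fix each puncture and fix the boundary pointwise.

\begin{thm}[\cite{Ha1,Lo,BT,MW}]\label{thm:MW}
Fix $n$. Let $N$ be a connected surface with $r\geq0$ boundary circles and $t\geq 0$ punctures, whose genus is large in terms of $n$. In degrees at most $n$,
\[ H^*(\PMCG(N))=\QQ[\kappa_1,\kappa_2,\dots]\otimes\QQ[\psi_1,\dots,\psi_t], \]
and gluing two boundary circles to each other induces an isomorphism.
\end{thm}

\subsection{Compactly Supported Cohomology of Strata}

For a connected type $N$ of genus $h$ put $e(N)=\max\{|\chi(N)|,2h\}$, unless $N$ is a pair of pants, in which case $e(N)=0$. Extend $e$ additively to disconnected types.

\begin{lemma}\label{lem:Hc}
We have $H^j_c(\M(N))=0$ for $j<e(N)$. If $\dim_\CC\M(N)\ge2$, then $H^2_c(\M(N))=0$.
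\end{lemma}

\begin{proof}
By the K\"unneth formula it suffices to prove the first claim for a connected type of genus $h$ with $m$ punctures, other than a pair of pants. By Poincar\'e duality $H^j_c$ is dual to $H^{6h-6+2m-j}$.

For $h=0$ the space $\M_{0,m}/S_m$ is rationally acyclic (see \cite{Get}), and $2m-6\ge m-2$. For $h,m\ge1$ the virtual cohomological dimension is $4h-4+m$ \cite{Ha2}. This gives vanishing for $j<|\chi(N)|$, which suffices if $m\geq2$. For $m\in\{0,1\}$ and $h\ge2$ the virtual cohomological dimension is $4h-5+2m$, and the rational cohomology vanishes in that degree as well \cite{CFP,MSS}. This gives vanishing for $j<2h$. Finally, $\M_{1,1}\cong\CC$.

For the second claim, note that every component other than a pair of pants has $e\ge2$. So the only case with $e(N)\le2$ and dimension at least two is a twice punctured torus together with pants. The space $\M_{1,2}$ is rationally acyclic, by the Leray spectral sequence over $\M_{1,1}$.
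\end{proof}

\section{The Algebraic Structure}\label{sect:alg}

\subsection{Projectivity}

\begin{thm}\label{thm:proj}
The space $\mc S_k$ has the structure of a projective scheme over $\CC$ for which every $\Phi_N$ is a finite morphism. For $\theta\in\{\kappa_1,\lambda_1\}$ there is a $\QQ$-line bundle $L_\theta$ on $\mc S_k$ whose pullback to each $\hM(N)$ is numerically equivalent to $\theta$, and $L_{\kappa_1}$ is ample.

In particular, $\IM(\Sigma)$ is a projective variety and $\Phi$ is a finite birational morphism.
\end{thm}

\begin{proof}
We attach the strata one at a time, in order of increasing dimension. Suppose that the statement holds for the union $Z$ of the strata attached so far, and let $\M(N)$ be the next one. Write $B=\hM(N)$ and $D=\partial\hM(N)$, with the reduced structure.

Locally $D$ is a finite quotient of a normal crossing divisor, so it is seminormal. It is covered by the finite morphisms from the spaces $\bM(N\setminus\alpha)$, where $\alpha$ is a single curve. The composites of these with $\Phi_N|_D\colon D\to Z$ are morphisms by induction. So the graph of $\Phi_N|_D$ is Zariski closed. It projects bijectively to $D$, hence isomorphically by seminormality. Therefore $\Phi_N|_D$ is a morphism, and it is finite.

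Since $B$ and $Z$ are projective, the pushout $Z'=B\sqcup_D Z$ exists as a proper scheme \cite[Th\'eor\`eme 5.4 and Proposition 5.6]{Fe}. It contains $Z$ as a closed subscheme with complement $\M(N)$, and $B\sqcup Z\to Z'$ is finite and surjective. Both $Z'(\CC)$ and $Z\cup\M(N)\subseteq\mc S_k$ are Hausdorff quotients of the compact space $B\sqcup Z$ by the same relation. So they are homeomorphic.

We claim that $H^1(D,\mc O_D)=0$. If $\dim B\le1$, then $D$ has at most one point. Otherwise consider the exact sequence
\[ H^1(B,\mc O_B)\longrightarrow H^1(D,\mc O_D)\longrightarrow H^2(B,\mc I_D). \]
Hodge theory on the smooth stack over $B$ identifies the outer terms with subquotients of $H^1(B;\CC)$ and $H^2_c(\M(N);\CC)$. These vanish by \cite{AC2} and Lemma \ref{lem:Hc}.

Hence $\operatorname{Pic}^0(D)=0$, and every numerically trivial line bundle on $D$ is torsion \cite[Theorem 9.6.3]{Kl}. By \eqref{eq:add}, the restrictions to $D$ of $\theta$ on $B$ and of $L_\theta$ on $Z$ are numerically equivalent. So suitable multiples are isomorphic over $D$, and they glue to a line bundle on $Z'$ \cite[Th\'eor\`eme 2.2]{Fe}. For $\theta=\kappa_1$ this bundle is ample, because its pullback to $B\sqcup Z$ is. This completes the induction.

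The last assertion follows since $\IM(\Sigma)$ is the image of $\hM(\Sigma)$ and contains $\M(\Sigma)$ as an open subvariety.
\end{proof}

\subsection{Descent of Cohomology Classes}

A closed union of strata $Z\subseteq\mc S_k$ is Zariski closed, so $H^n(Z)$ carries a mixed Hodge structure of weights at most $n$. Let $\widetilde Z$ be the disjoint union of the spaces $\bM(N)$ over the strata $\M(N)$ of $Z$. It is projective with quotient singularities, and $\widetilde Z\to Z$ is finite and surjective.

\begin{lemma}\label{lem:descent}
The kernel of $H^n(Z)\to H^n(\widetilde Z)$ is $W_{n-1}H^n(Z)$. For $j\geq 1$ the classes $\kappa_j$ and $\ch_j$ on $\widetilde Z$ are pulled back from $Z$.
\end{lemma}

\begin{proof}
The first claim is \cite[Proposition 8.2.5]{De}. For the second, let $Z_q$ be the $(q+1)$-fold fiber product of $\widetilde Z$ over $Z$. Cohomological descent gives a spectral sequence of mixed Hodge structures $E_1^{q,n}=H^n(Z_q)\Rightarrow H^{q+n}(Z)$. The group $E_1^{0,n}$ is pure of weight $n$, whereas $E_1^{q,n'}$ has weights at most $n'$. So only $d_1$ can be non-zero on $E_1^{0,n}$.

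Two stable curves have the same image in $Z$ exactly when they are glued from the same normalization. Hence $Z_1$ is covered by finitely many maps $(\xi_\sigma,\xi_{\sigma'})\colon\bM(N_0)\to\bM(N)\times\bM(N')$, for various numberings of the marked points. By \eqref{eq:add}, the classes $d_1\kappa_j$ and $d_1\ch_j$ vanish on this cover, so they lie in $W_{2j-1}$. But the image of $d_1$ is pure of weight $2j$. Thus they are zero.
\end{proof}

We choose such lifts on $\mc S_k$ and restrict them to all closed unions of strata. This gives ring homomorphisms $R\to H^*(Z)$.

\section{Stable Cohomology}\label{sect:stable}

\subsection{Stability}

Adding a pair of pants defines an embedding $s\colon\mc P_k\to\mc P_{k+1}$. In $\IRS(G)$ it is the affine map $\mu\mapsto(k\mu+\mu_0)/(k+1)$, where $\mu_0$ belongs to the thrice punctured sphere. Its graph is the image of $\widetilde{\mc P}_k$ under a morphism, so it is Zariski closed. Hence $s^*$ is a morphism of mixed Hodge structures.

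\begin{prop}\label{prop:stab}
The map $s^*\colon H^n(\mc P_{k+1})\to H^n(\mc P_k)$ is an isomorphism for $n\le k-1$. If $k=2g-2+p$ and $n\le\min\{2g,k-1\}$, then both restriction maps
\[ H^n(\mc P_k)\longrightarrow H^n(\IM(\Sigma)\cap\mc P_k)\longleftarrow H^n(\IM(\Sigma)) \]
are isomorphisms.
\end{prop}

\begin{proof}
Let $Z'\subseteq Z$ be closed unions of strata, and suppose that $e(N)\ge e$ for all strata of $Z\setminus Z'$. Then $H^j(Z,Z')=H^j_c(Z\setminus Z')=0$ for $j<e$ by Lemma \ref{lem:Hc}. So restriction is an isomorphism in degrees at most $e-2$.

The strata of $\mc P_{k+1}\setminus s(\mc P_k)$ have no pants, so they have $e\ge k+1$. By Lemma \ref{lem:genus}, the strata of $\mc P_k\setminus\IM(\Sigma)$ have total genus at least $g+1$, so they have $e\ge2g+2$. The set $\IM(\Sigma)\setminus\mc P_k$ is non-empty only if $p=0$, and then it is a single stratum with $e=2g=k+2$.
\end{proof}

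\subsection{The Stable Ring}

The following Lemma will be proved in section \ref{sect:proof}.

\begin{lemma}\label{lem:upper}
Fix $n$ and $l$. For all sufficiently large $k$, the map $H_n(\mc P_l)\to H_n(\mc P_k)$ induced by adding $k-l$ pairs of pants has rank at most $b_n$.
\end{lemma}

\begin{thm}\label{thm:main}
For $n\le\min\{2g,2g-3+p\}$ the map $R^n\to H^n(\IM(\Sigma))$ is an isomorphism, and $\Phi^*\colon H^n(\IM(\Sigma))\to H^n(\hM(\Sigma))$ is injective.
\end{thm}

\begin{proof}
By Proposition \ref{prop:stab} and Lemma \ref{lem:upper} we have $\dim H^n(\mc P_l)\le b_n$ for all $l>n$.

Take $l=2h-2+m$ with $h$ and $m$ large in terms of $n$, and consider the composite
\[ R^n\longrightarrow H^n(\mc P_l)\longrightarrow H^n(\widetilde{\mc P}_l)\longrightarrow H^n(\M_{h,m}). \]
The first $m$ power sums of $\psi_1,\dots,\psi_m$ are algebraically independent. So the composite is injective by \eqref{eq:mumford} and Theorem \ref{thm:MW}. Counting dimensions, the first map is an isomorphism and the second is injective. By Lemma \ref{lem:descent}, $H^n(\mc P_l)$ is pure of weight $n$.

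Let $k=2g-2+p$, and assume as we may that $l\geq k$. Proposition \ref{prop:stab} gives isomorphisms of mixed Hodge structures between the degree $n$ cohomology groups of $\mc P_l$, $\mc P_k$, $\IM(\Sigma)\cap\mc P_k$ and $\IM(\Sigma)$. So for each of these spaces $Z$ the group $H^n(Z)$ is pure, and it injects into $H^n(\widetilde Z)$. On the spaces $\widetilde Z$ the classes $\kappa_j$ and $\ch_j$ are compatible with restriction and with adding pants. Hence the isomorphisms commute with the maps from $R^n$. This proves the first claim.

For $Z=\IM(\Sigma)$ the map $\widetilde Z\to Z$ factors through $\Phi$, by gluing. This proves the second claim.
\end{proof}

In particular, in this range the lifts chosen in section \ref{sect:alg} are unique, and the odd cohomology vanishes.

\begin{cor}
The space $\mc P_\infty=\operatorname{colim}_k\mc P_k$ is weakly equivalent to a product of Eilenberg--MacLane spaces. The group $\pi_n(\mc P_\infty)\otimes\QQ$, $n\geq1$, has dimension $2$ if $n\equiv2$, dimension $1$ if $n\equiv0$, and dimension $0$ if $n\equiv1,3 \pmod 4$.
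\end{cor}

\begin{proof}
Disjoint union makes $\mc P_\infty$ a connected commutative topological monoid, and such a monoid is weakly equivalent to a product of Eilenberg--MacLane spaces \cite{DT}. Its rational homotopy groups are dual to the generators of $H^*(\mc P_\infty)=R$.
\end{proof}

\begin{cor}\label{cor:nef}
If $\Sigma$ is closed of genus $g\ge3$, then $\IM(\Sigma)$ has Picard number two. Its nef cone is spanned by $\lambda_1$ and $\kappa_1-\lambda_1$.
\end{cor}

\begin{proof}
The second cohomology has the basis $\kappa_1,\lambda_1$, and both classes come from $\QQ$-line bundles by Theorem \ref{thm:proj}. Ampleness can be tested on $\bM_g$. There $\kappa_1=12\lambda_1-\delta$, and $a\lambda_1-b\delta$ is ample exactly when $a>11b>0$ \cite{CH}.
\end{proof}

\begin{example}
In the situation of Corollary \ref{cor:nef}, exactly two strata of $\IM(\Sigma)$ have complex dimension one. One consists of a once punctured torus and pants, the other of a four times punctured sphere and pants. Their closures are spheres. On the first we have $\kappa_1=\lambda_1>0$, and on the second $\kappa_1>\lambda_1=0$. So these two spheres form a basis of $H_2(\IM(\Sigma))$ and span the cone of curves. The many one-dimensional boundary strata of $\bM_g$ all map onto them.
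\end{example}

\section{Proof of Lemma \ref{lem:upper}}\label{sect:proof}

We first replace $\mc P_k$ by a chain complex built from mapping class groups. We then treat the part of it that comes from connected surfaces, and finally show that the rest cancels.

\subsection{A Chain Model}

In this section a surface may also have finitely many numbered and parametrized boundary circles, which homeomorphisms and isotopies fix pointwise. A \emph{pair} $(N,\sigma)$ is a surface with a multicurve; as before, all components of $N\setminus\sigma$ have negative Euler characteristic. Let $\MCG(N,\sigma)$ be its mapping class group, and let $\det\sigma$ be the sign of the action on the curves. For $\alpha\in\sigma$ there are two operations:
\[ \cut_\alpha(N,\sigma)=(N\setminus\alpha,\sigma-\alpha),\qquad \fgt_\alpha(N,\sigma)=(N,\sigma-\alpha). \]
Cutting creates two punctures and does not change $N\setminus\sigma$.

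Let $\mc A$ be a class of pairs of fixed Euler characteristic that is closed under both operations. Let $\mc A_q$ be the groupoid of pairs in $\mc A$ with $q$ numbered curves, whose morphisms are isotopy classes of homeomorphisms. The operations are commuting functors $\mc A_q\to\mc A_{q-1}$. Writing $C_*$ for the bar complex, we obtain a double complex
\[ K(\mc A)=\bigoplus_{q\ge0}\big(C_*(\mc A_q)\otimes\operatorname{sgn}\big)_{S_q}[q], \]
with horizontal differential $\sum_i(-1)^i(\cut_i-\fgt_i)$. The homology of the $q$-th column is $\bigoplus H_*(\MCG(N,\sigma);\det\sigma)$, summed over isomorphism classes with $|\sigma|=q$. We abbreviate $H_*(K(\mc A))$ to $H_*(\mc A)$.

We use the following form of the Hochschild--Serre spectral sequence twice. Suppose that on a subquotient of $K(\mc A)$ some datum $x(N,\sigma)$, with values in a groupoid, is unchanged by all surviving terms of the differential. The \emph{fiber} over $x$ is the complex formed in the same way from pairs equipped with an isomorphism $x(N,\sigma)\cong x$. The subquotient is then quasi-isomorphic to the sum, over all $x$, of the chains of $\operatorname{Aut}(x)$ with coefficients in the fiber. So its homology vanishes in degrees at most $n$ if the homology of each fiber does.

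Let $\mc C(k)$ be the class of pairs without boundary such that $\chi(N)=-k$ and every component of $N$ has a puncture.

\begin{prop}\label{prop:model}
There are isomorphisms $H_*(\mc C(k))\cong H_*(\mc P_k)$. Under them, adding a fixed punctured surface corresponds to adding a fixed hyperbolic structure on it.
\end{prop}

\begin{proof}
Let $S_*$ denote singular chains. Define $K'$ like $K(\mc C(k))$, but give the pair $(N,\sigma)$ the coefficients $S_*(\hT(N\setminus\sigma))$. Cutting acts on coefficients by the identity, and forgetting by the inclusion of a closed stratum. The space $\hT$ is the Weil--Petersson completion of $\T$. It is CAT(0), and sublevel sets of length functions are convex \cite{Wo}. In particular it is contractible, so the augmentation $K'\to K(\mc C(k))$ is a quasi-isomorphism.

The maps $\hT(N)\to\mc P_k$ define a chain map $f\colon K'\to S_*(\mc P_k)$, which is zero unless $\sigma=\emptyset$ and the bar degree is zero. Both maps are compatible with adding a surface. It remains to show that $f$ is a quasi-isomorphism.

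For a singular simplex in $\hT(N\setminus\sigma)$, let $\tau\supseteq\sigma$ be the largest multicurve that is pinched on the whole simplex. Filter $K'$ by $d=\dim\T(N\setminus\tau)$, and filter $\mc P_k$ by the dimension of strata. Put
\[ D(N)=S_*(\hT(N))\Big/\sum_\alpha S_*(\hT(N\setminus\alpha)). \]
The $d$-th graded piece of $K'$ is made of triples $(N,\sigma\subseteq\tau)$ with coefficients $D(N\setminus\tau)$. Filter it further by $|\tau|$. Cutting lowers $|\tau|$, so only forgetting survives. For fixed $(N,\tau)$ the subsets $\sigma\subseteq\tau$ then form the augmented chain complex of a simplex, which is acyclic unless $\tau=\emptyset$. We are therefore reduced to showing that, for each type $N$, the map
\begin{equation}\label{eq:compare}
H_*(\MCG(N);D(N))\longrightarrow H_*(\hM(N),\partial\hM(N))
\end{equation}
is an isomorphism.

For small $\epsilon>0$ let $O_\alpha\subseteq\hT(N)$ be the open set where the length of $\alpha$ is less than $\epsilon$, and let $O=\bigcup_\alpha O_\alpha$. An intersection of sets $O_\alpha$ is non-empty exactly when the curves form a multicurve, by the collar lemma, and it is then contractible. The same holds for the subsets $\hT(N\setminus\alpha)\subseteq O_\alpha$. By Mayer--Vietoris, $D(N)\to S_*(\hT(N),O)$ is a quasi-isomorphism. By excision we may replace the pair $(\hT(N),O)$ by $(\T(N),O\cap\T(N))$, on which $\MCG(N)$ acts properly. Passing to the quotient and using excision again, we find that the composite of \eqref{eq:compare} with
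\[ u_\epsilon\colon H_*(\hM(N),\partial\hM(N))\longrightarrow H_*(\hM(N),O/\MCG(N)) \]
is an isomorphism. So $u_\epsilon$ is surjective. For small $\epsilon$ the set $O/\MCG(N)$ lies in a regular neighborhood of $\partial\hM(N)$, so $u_\epsilon$ is also injective. Hence \eqref{eq:compare} is an isomorphism.
\end{proof}

\subsection{Connected Surfaces}

For $r\ge1$ let $\mc Y_r(k)$ be the class of pairs with $r$ boundary circles such that $\chi(N)=-k$ and $N\setminus\sigma$ is connected. There are chain maps
\[ c\colon K(\mc Y_{r+1}(k))\to K(\mc Y_r(k)),\qquad \gamma\colon K(\mc Y_{r+2}(k))\to K(\mc Y_r(k)). \]
The map $c$ deletes the last boundary circle, leaving a puncture. The map $\gamma$ glues the last two boundary circles to each other.

\begin{lemma}\label{lem:conn}
Fix $n$ and $r\geq1$. For large $k$ we have $\dim H_n(\mc Y_r(k))\le b_n$, and $\gamma$ is an isomorphism on homology in degrees at most $n$.
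\end{lemma}

\begin{proof}
Filter $K(\mc Y_r(k))$ by the number $t$ of punctures of $N\setminus\sigma$. Forgetting lowers $t$, so only cutting survives in the graded piece $K^t$. The surface $N_0=N\setminus\sigma$ is then fixed. Its genus $h$ satisfies $2h=k+2-r-t$, so in particular $t\equiv k+r\pmod 2$.

The pair $(N,\sigma)$ is obtained from $N_0$ by gluing along a \emph{matching} $\mu$, that is, a set of disjoint pairs of punctures. The image of $\MCG(N,\sigma)\to\MCG(N_0)$ is the stabilizer of $\mu$. The kernel is the group $\ZZ^\mu$ of Dehn twists \cite[Proposition 3.20]{FM}.

\emph{Step 1: $H_i(K^t)=0$ for $i<(t-1)/3$.}
Consider the fiber over $N_0$. Taking the homology of its columns gives $\bigoplus_\mu\Lambda^*(\QQ^\mu)\otimes\det\mu\,[|\mu|]$. The differential is induced by the projections $\QQ^\mu\to\QQ^{\mu-e}$ for $e\in\mu$. The space $\Lambda^*(\QQ^\mu)$ has a basis indexed by the subsets $\nu\subseteq\mu$, so this complex splits as a sum over matchings $\nu$.

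The summand of $\nu$ is the augmented chain complex of the complex of matchings on the remaining $s=t-2|\nu|$ punctures, with $\mu$ placed in degree $2|\nu|+|\mu\setminus\nu|$. The matching complex on $s$ points is $(\lfloor(s+1)/3\rfloor-2)$-connected \cite{BLVZ}. So the summand has homology only in degrees at least $2|\nu|+(s-1)/3\ge(t-1)/3$.

\emph{Step 2: the pieces with $t\le3n+7$.}
Here $h\to\infty$ as $k\to\infty$, so Theorem \ref{thm:MW} applies in any fixed range of degrees. We work in degrees at most $n+3$.

The preimage $\Gamma_\mu$ of $\PMCG(N_0)$ in $\MCG(N,\sigma)$ is a central extension by $\ZZ^\mu$. Its Euler classes are $\pm(\psi_a+\psi_b)$ for $\{a,b\}\in\mu$, since the gluing parameter at a node lies in the tensor product of the two tangent lines. These classes form a regular sequence, so
\[ H^*(\Gamma_\mu)=\QQ[\kappa_1,\kappa_2,\dots]\otimes\QQ[\psi_1,\dots,\psi_t]\big/(\psi_a+\psi_b:\{a,b\}\in\mu). \]
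Cutting a curve induces the obvious quotient map.

Let $H$ be the graded dual of $\QQ[\kappa_1,\kappa_2,\dots]$. Let $V$ be the graded dual of $\QQ[\psi]$, with basis $v_j$ dual to $\psi^j$. Exchanging the two sides of a curve acts on $\QQ[\psi_a,\psi_b]/(\psi_a+\psi_b)=\QQ[\psi_a]$ by $\psi_a\mapsto-\psi_a$. Let $W$ be the dual of the invariants, with basis $w_i$ dual to $\psi_a^{2i}$, $i\ge0$. Passing from $\Gamma_\mu$ to $\MCG(N,\sigma)$ and twisting by $\det\sigma$, the homology of the $q$-th column of $K^t$ becomes
\[ H\otimes\Sym^{t-2q}V\otimes\Lambda^qW. \]
The induced differential is the derivation with
\[ w_i\longmapsto f_i=\sum_{a+b=2i}(-1)^av_av_b. \]
This is the part of weight $t$ of the Koszul complex of $f_0,f_1,\dots$ over $\QQ[v_0,v_1,\dots]$, tensored with $H$. Here each $v_j$ has weight one and each $w_i$ has weight two.

With $v(z)=\sum_jv_jz^j$ we have $\sum_if_iz^{2i}=v(z)v(-z)$. So the common zero set of $f_0,\dots,f_{m-1}$ is $\{v_0=\dots=v_{m-1}=0\}$, which has codimension $m$. Hence the $f_i$ form a regular sequence, and the Koszul homology is concentrated in the column $q=0$. It follows that in degrees at most $n+2$ the homology of $K^t$ is the weight $t$ part of $H\otimes\QQ[v_0,v_1,\dots]/(f_0,f_1,\dots)$.

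\emph{Step 3: conclusion.}
Let $u$ record the weight and $x$ the degree. The Hilbert series of the quotient ring is
\[ F(u,x)=\frac{\prod_{i\ge0}(1-u^2x^{4i})}{\prod_{j\ge0}(1-ux^{2j})}=(1+u)\,\frac{\prod_{i\ge1}(1-u^2x^{4i})}{\prod_{j\ge1}(1-ux^{2j})}. \]
Thus $F(-1,x)=0$ and $F(1,x)=2\prod_{j\text{ odd}}(1-x^{2j})^{-1}$. So the sum over all weights of either parity is $\prod_{j\text{ odd}}(1-x^{2j})^{-1}$. Multiplying by the Hilbert series of $H$ gives \eqref{eq:bn}. Together with Step 1 this shows that $\dim H_n(\mc Y_r(k))\le\sum_t\dim H_n(K^t)\le b_n$.

The map $\gamma$ preserves the filtration by $t$. For $t\le3n+7$ it induces a map of the central extensions $\Gamma_\mu$ that is the identity on $\ZZ^\mu$. By Theorem \ref{thm:MW} it is an isomorphism on the homology of each column in the range considered. For $t>3n+7$ both graded pieces have no homology in degrees at most $n+1$, by Step 1. So $\gamma$ is an isomorphism on all graded pieces in degrees at most $n+1$, and on the whole complex in degrees at most $n$.
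\end{proof}

\begin{lemma}\label{lem:c}
Fix $n$ and $r\geq 1$. For large $k$ the map $c\colon H_i(\mc Y_{r+1}(k))\to H_i(\mc Y_r(k))$ is an isomorphism for $i\le n$.
\end{lemma}

\begin{proof}
Glue the last two boundary circles and add the seam $\alpha$ to the multicurve as its first curve. This defines a map of degree one from $K(\mc Y_{r+2}(k))$ to $K(\mc Y_r(k))$. Cutting $\alpha$ gives $c\circ c$, and forgetting $\alpha$ gives $\gamma$. So this map is a chain homotopy between $c\circ c$ and $\gamma$.

By Lemma \ref{lem:conn}, both composites of two consecutive maps in
\[ H_i(\mc Y_{r+3}(k))\xrightarrow{c}H_i(\mc Y_{r+2}(k))\xrightarrow{c}H_i(\mc Y_{r+1}(k))\xrightarrow{c}H_i(\mc Y_r(k)) \]
are isomorphisms. Hence the middle map is both surjective and injective, and then all three maps are isomorphisms.
\end{proof}

By symmetry, Lemma \ref{lem:c} holds for the deletion of any one of the boundary circles.

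\subsection{Disconnected Surfaces}

Let $\mc U(k,l)$ be the class of pairs $(N,\sigma)$ with one boundary circle and $\chi(N)=-k$ such that
\begin{enumerate}
\item every component of $N$ has a puncture or contains the boundary circle, and
\item the components of $N\setminus\sigma$ that do not contain the boundary circle have total Euler characteristic at least $-l$.
\end{enumerate}
This class is closed under cutting and forgetting, and it contains $\mc Y_1(k)$.

\begin{lemma}\label{lem:cancel}
Fix $n$ and $l$. For large $k$ the map $H_n(\mc Y_1(k))\to H_n(\mc U(k,l))$ is surjective.
\end{lemma}

\begin{proof}
Let $M$ be the component of $N\setminus\sigma$ that contains the boundary circle. Write $\sigma=\sigma_0\sqcup\sigma_1\sqcup\sigma_2$, where the curves in $\sigma_0$, $\sigma_1$, $\sigma_2$ have respectively two sides, one side and no side on $M$. Let $A$ be the union of the components of $N\setminus\sigma_1$ that do not contain $M$. It carries the multicurve $\sigma_2$. By (1) every component of $A$ has a puncture, and by (2) we have $|\chi(A)|\le l$.

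Filter $K(\mc U(k,l))$ lexicographically by $(|\chi(A)|,|\sigma_2|)$. Forgetting a curve of $\sigma_1$ lowers $|\chi(A)|$. Cutting or forgetting a curve of $\sigma_2$ preserves $\chi(A)$ and lowers $|\sigma_2|$. The remaining operations are those on $\sigma_0$ and the cutting of curves in $\sigma_1$. They leave $(A,\sigma_2)$ unchanged. The bottom piece, where $A=\emptyset$, is $K(\mc Y_1(k))$. So it suffices to show that the fiber over each $(A,\sigma_2)$ with $A\ne\emptyset$ has no homology in degrees at most $n$.

Let $I\neq\emptyset$ be the set of punctures of $A$, so that $|I|\le3l$. Compactify each end of $A$ by a parametrized circle. An object of the fiber determines the subset $J\subseteq I$ of ends that are glued along $\sigma_1$. It also determines the surface $M'=N\setminus A$ with the multicurve $\sigma_0$. This pair has one boundary circle for each element of $J$, besides the original one, so it lies in $\mc Y_{1+|J|}(k')$ with $k'=k-|\chi(A)|$. Every $J\subseteq I$ and every such pair occurs.

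The automorphisms in the fiber are the mapping classes of $(N,\sigma)$ that induce the identity on the punctured surface $A$. They form the group $\MCG(M',\sigma_0)$, whose boundary twists are the Dehn twists about $\sigma_1$; see \cite[Theorem 3.18 and Proposition 3.20]{FM}. Cutting the curve at $j\in J$ deletes the corresponding boundary circle of $M'$. Hence, up to a shift by $|\sigma_2|\geq0$, the fiber is quasi-isomorphic to the total complex of the cube
\[ J\longmapsto K(\mc Y_{1+|J|}(k'))[|J|],\qquad J\subseteq I, \]
whose edges are the maps $c$.

Choose $j\in I$ and pair each $J\not\ni j$ with $J\cup\{j\}$. This filters the total complex by non-negative shifts of mapping cones of $c$. Since $k'\geq k-l$ and $|J|\leq 3l$, Lemma \ref{lem:c} shows that for large $k$ none of these cones has homology in degrees at most $n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:upper}]
Let $k$ be large. Choose a connected surface $E$ with one boundary circle and $\chi(E)=l-k$. Disjoint union with $E$, followed by deletion of the boundary circle, gives chain maps
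\[ K(\mc C(l))\longrightarrow K(\mc U(k,l))\longrightarrow K(\mc C(k)). \]
By Proposition \ref{prop:model} the composite induces the map $H_n(\mc P_l)\to H_n(\mc P_k)$ that adds a fixed point of $\mc P_{k-l}$. Since $\mc P_{k-l}$ is path-connected, this is the map that adds $k-l$ pairs of pants. By Lemmas \ref{lem:cancel} and \ref{lem:conn} its rank is at most
\[ \dim H_n(\mc U(k,l))\le\dim H_n(\mc Y_1(k))\le b_n. \qedhere \]
\end{proof}

\end{document}
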